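\documentclass[aps,amsfonts,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\ket#1{\vert#1\rangle}
\def\bra#1{\langle#1\vert}
\def\ketbra#1{\vert#1\rangle\langle#1\vert}
\def\ipr#1#2{\langle#1\vert#2\rangle}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Ex{\mathbb{E}}

\begin{document}
\title{Multipartite bound entangled states of almost maximal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state of $N$ qubits can contain nearly $N$ bits of entanglement, whereas the bound entangled states of Smolin and D\"ur contain at most one. Here it is shown that undistillability costs nothing to leading order. For every local dimension $d$ there are $N$-party bound entangled states whose logarithmic geometric measure and relative entropy of entanglement are $N\log_2d-o(N)$. For qubits, preparing one copy takes $N-o(N)$ Bell pairs, asymptotically as many as for any state. The measures are also found exactly, for any number of copies, for an explicit family that begins with Smolin's state and reaches $N/2-o(N)$. In contrast, qubit states that are bound by D\"ur's mechanism have logarithmic geometric measure below $0.793N$.
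\end{abstract}
\maketitle

\noindent
{\it Introduction\/}---Entanglement is consumed when a state is prepared, and only part of it can in general be recovered. The extreme case is a bound entangled state~\cite{Horodecki98}, from which local operations and classical communication (LOCC) recover no pure entanglement at all. It is natural to ask how large this loss can be when the state is shared by many parties.

Wei, Altepeter, Goldbart, and Munro~\cite{WAGM} computed the geometric measure of entanglement for two multipartite examples. On a logarithmic scale they found one bit for Smolin's four-qubit state~\cite{Smolin}, and $O(1/N)$ bits for D\"ur's $N$-qubit bound entangled states~\cite{Dur}. Their conjecture for the relative entropy of entanglement of the latter was proved by Wei~\cite{Wei08}. Zhu, Chen, and Hayashi~\cite{ZCH} showed that this quantity is additive for both examples. Bound entanglement has also been found in generalized Smolin states~\cite{GSS}, in stabilizer codes~\cite{WangYing}, and in thermal states of large systems~\cite{Thermal}. We know of no earlier family shown to hold more than a quarter of a bit per qubit, which is what disjoint copies of Smolin's state give. A random pure state, on the other hand, holds $N-O(\log N)$ bits~\cite{GFE}. For two parties of growing dimension, bound entangled states can be far from the separable ones~\cite{Badziag} and can have almost maximal Schmidt number~\cite{JL}, but those results do not address many small systems.

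In the present paper we close this gap to leading order. Call a state {\it pairwise cut\/} if any two parties lie on opposite sides of some bipartition across which the state is separable. Our main result is the following. {\it For each $d\ge2$ and all large $N$, there is a pairwise cut, and hence undistillable, state $\rho$ of $N$ parties of dimension $d$ with}
\begin{equation}
\label{eqn:main}
E(\rho)\ge N\log_2d-O\!\left(N\,\frac{(\log\log N)^{3/5}}{(\log N)^{1/5}}\right).
\end{equation}
Here $E$ is any of the three logarithmic measures recalled below, and implied constants depend only on $d$. No state exceeds $N\log_2d$, so the leading term is optimal. We first treat an exactly solvable family that reaches half of this value. We then prove Eq.~(\ref{eqn:main}), and finally show that states of D\"ur's type cannot achieve it.

\smallskip
\noindent
{\it Measures of entanglement\/}---For a pure state, let $\Lambda_{\max}(\psi)=\max_\phi|\ipr{\phi}{\psi}|$, where $\phi$ runs over fully product states. The geometric measure $E_{\sin^2}$ and the quantity ${\cal E}_{\log_2}$ are the convex roofs of $1-\Lambda_{\max}^2$ and $-\log_2\Lambda_{\max}^2$, respectively~\cite{WeiGoldbart,WAGM}. The relative entropy of entanglement is $E_{\rm R}(\rho)=\min_\sigma S(\rho\Vert\sigma)$, where $\sigma$ runs over fully separable states. Streltsov, Kampermann, and Bru\ss~\cite{SKB} proved that
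\begin{equation}
\label{eqn:SKB}
1-E_{\sin^2}(\rho)=\max_\sigma F(\rho,\sigma),
\end{equation}
with the same range of $\sigma$ and with $F(\rho,\sigma)=\Vert\sqrt\rho\sqrt\sigma\Vert_1^2$. We put the geometric measure on a logarithmic scale by defining $E_{\rm G}\equiv-\log_2(1-E_{\sin^2})$. Jensen's inequality and the bound $S(\rho\Vert\sigma)\ge-\log_2F(\rho,\sigma)$~\cite{Renyi} give
\begin{equation}
\label{eqn:order}
E_{\rm G}\le{\cal E}_{\log_2},\qquad E_{\rm G}\le E_{\rm R}.
\end{equation}
All three are at most $N\log_2d$. Indeed, every pure state has squared overlap at least $d^{-N}$ with some product basis vector, and the maximally mixed state is separable.

The measure $E_{\rm G}$ bounds the cost of preparation. Suppose the parties start from $M$ Bell pairs or qubit Greenberger-Horne-Zeilinger (GHZ) states, each shared by any subset of them. Each of these is at most twice its fully separable diagonal part. Any state $\omega$ made from them by LOCC therefore obeys $\omega\le2^M\sigma$ for some fully separable $\sigma$. As the square root is operator monotone,
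\begin{equation}
\label{eqn:cost}
F(\rho,\omega)\le2^{M-E_{\rm G}(\rho)}.
\end{equation}

A pairwise cut state is undistillable, by the argument used for Smolin's state~\cite{Smolin}. Separability across a bipartition survives taking copies, LOCC with postselection, and limits. A distilled pure state would thus factorize across each of the given bipartitions. It would then factorize over their common refinement, which consists of single parties.

\smallskip
\noindent
{\it Reed-Muller unlockable bound entangled states\/}---Label $N=2^s$ qubits by the points $x\in\mathbb{F}_2^s$, and take $r\ge0$ with $2r+2\le s$. Let $C\subset\mathbb{F}_2^N$ be the Reed-Muller code, consisting of the value lists of polynomials in $x$ of degree at most $r$. Its dimension is $K=\sum_{j=0}^r\binom sj$. Consider
\begin{equation}
\label{eqn:RM}
\rho_{s,r}\equiv\frac1{2^N}\sum_{a,b\in C}X^aZ^b,
\end{equation}
where $X^a=\otimes_xX^{a(x)}$ and $Z^b=\otimes_xZ^{b(x)}$ are products of Pauli matrices. A polynomial of degree less than $s$ sums to zero over $\mathbb{F}_2^s$. Hence $\sum_xa(x)b(x)=0$, and the terms in Eq.~(\ref{eqn:RM}) commute. Thus $\rho_{s,r}$ is the normalized projector $P$ onto a quantum Reed-Muller code~\cite{Steane} of dimension $2^{N-2K}$. The case $s=2$, $r=0$ is Smolin's state.

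The polynomials $x_jab$ and $(1+x_j)ab$ also have degree less than $s$. The terms therefore still commute when restricted to either of the halves $x_j=0$ and $x_j=1$. The support of $P$ then has a basis of products of joint eigenvectors of the restricted operators, so $\rho_{s,r}$ is separable across this bipartition. This is the criterion of Wang and Ying~\cite{WangYing}. Any two points differ in some coordinate, so the state is pairwise cut.

We now show that, for any number $k$ of copies,
\begin{equation}
\label{eqn:exact}
E_{\rm G}(\rho_{s,r}^{\otimes k})={\cal E}_{\log_2}(\rho_{s,r}^{\otimes k})=E_{\rm R}(\rho_{s,r}^{\otimes k})=kK.
\end{equation}
In particular, $E_{\sin^2}(\rho_{s,r})=1-2^{-K}$. As has been done for pure graph states~\cite{MMV}, we match a bipartite lower bound with a multipartite upper bound. Related results for pure codewords are in Refs.~\cite{CSS}.

Row reduction gives a set $I$ of $K$ qubits and a basis $c_1,\dots,c_K$ of $C$ whose restriction to $I$ is the standard basis. Write $X^{c_i}=X_i\otimes\bar X_i$ and $Z^{c_i}=Z_i\otimes\bar Z_i$, where the barred operators act outside $I$. Since the full operators commute, $\bar X_i$ and $\bar Z_j$ anticommute if $i=j$ and commute otherwise. They are thus the Pauli operators of $K$ virtual qubits, and $P$ projects onto $K$ Bell pairs between $I$ and its complement. It follows that $F(\rho_{s,r},\sigma)\le\Tr P\sigma\le2^{-K}$ for separable $\sigma$, so $E_{\rm G}\ge K$.

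Conversely, $\rho_{s,r}$ is the uniform mixture of the states $2^{-K/2}\sum_{a\in C}\ket{v+a}$ with $v\in C^\perp$. Each has squared overlap $2^{-K}$ with $\ket v$, so ${\cal E}_{\log_2}\le K$. If $\sigma$ is the uniform mixture of the $2^{N-K}$ product states $\ket v$, then $S(\rho_{s,r}\Vert\sigma)=(N-K)-(N-2K)=K$, so $E_{\rm R}\le K$. Both arguments apply to $k$ copies with $K$ replaced by $kK$. Together with Eq.~(\ref{eqn:order}), they prove Eq.~(\ref{eqn:exact}).

For even $s$ and $r=s/2-1$ we get
\begin{equation}
K=\frac N2-\frac12\binom s{s/2}=\frac N2-O\!\left(\frac N{\sqrt{\log N}}\right).
\end{equation}
This gives $1$, $5$, and $22$ bits on $4$, $16$, and $64$ qubits. All $K$ Bell pairs are unlocked if the parties outside $I$ come together. That is asymptotically optimal, because no bipartition of $N$ qubits supports more than $N/2$ Bell pairs. For the same reason, a bipartite lower bound cannot prove Eq.~(\ref{eqn:main}).

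\smallskip
\noindent
{\it Almost maximally entangled bound entangled states\/}---We use weighted graph states~\cite{Weighted} in which every party has many weak couplings. Together these couplings generate almost maximal entanglement. Yet each of the chosen bipartitions meets so few of them that slight dephasing makes it separable, and the same dephasing serves all of these bipartitions at once.

Let $z$ run over $\{0,\dots,d-1\}^N$, and let $J$ be a real symmetric $N\times N$ matrix with zero diagonal. Define the diagonal unitary $U_J\ket z=e^{iz^TJz/2}\ket z$ and the state
\begin{equation}
\ket{\psi_J}\equiv d^{-N/2}\sum\nolimits_zU_J\ket z.
\end{equation}
Let each party apply $\ket k\mapsto e^{i\alpha k}\ket k$, with an independent centered Gaussian $\alpha$ of variance $\gamma$. The result is
\begin{equation}
\label{eqn:rhoJ}
\rho_{J,\gamma}\equiv U_J\,\tau^{\otimes N}U_J^\dagger,\qquad
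\bra k\tau\ket{k'}=\frac{e^{-\gamma(k-k')^2/2}}d.
\end{equation}

We begin with a separability criterion, in which $\Vert\cdot\Vert$ is the operator norm. {\it If $J=J'+J''$, where $\Vert J'\Vert\le\gamma$ and $J''$ has no couplings across a given bipartition, then $\rho_{J,\gamma}$ is separable across that bipartition.\/} Noisy Ising gates were shown to become separable in Ref.~\cite{HDB}. The Gaussian form used here is an analog of the measurement-and-feedback model of Kafri, Taylor, and Milburn~\cite{KTM}.

To prove the criterion, take independent standard Gaussian vectors $g,h\in\mathbb{R}^N$ and set
\begin{equation}
\xi\equiv e^{i\pi/4}\left(\sqrt{\frac{\gamma+J'}2}\,g+i\sqrt{\frac{\gamma-J'}2}\,h\right).\nonumber
\end{equation}
Then $\Ex\,\xi\xi^T=iJ'$ and $\Ex\,\xi\xi^\dagger=\gamma\openone$, where $\Ex$ denotes the average. Any complex linear combination $Y$ of the entries of $g$ and $h$ obeys $\Ex\,e^Y=e^{\Ex Y^2/2}$. Hence
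\begin{equation}
\Ex\,e^{z\cdot\xi+z'\cdot\xi^*}=e^{iz^TJ'z/2-iz'^TJ'z'/2+\gamma z\cdot z'}.\nonumber
\end{equation}
The vector $\ket{\chi_\xi}\equiv\sum_ze^{z\cdot\xi-\gamma|z|^2/2}\ket z$ is fully product, and the last identity says that $\rho_{J',\gamma}=d^{-N}\,\Ex\ketbra{\chi_\xi}$. Finally, $\rho_{J,\gamma}=U_{J''}\rho_{J',\gamma}U_{J''}^\dagger$, and $U_{J''}$ factorizes across the bipartition. This proves the criterion.

Next we show that slight dephasing removes little entanglement. Let $\ket{f_y}=d^{-1/2}\sum_ke^{2\pi iyk/d}\ket k$ be the Fourier basis of one party. The $d^N$ states $U_J\ket{f_{y_1}\cdots f_{y_N}}$ are orthonormal, and each is obtained from $\ket{\psi_J}$ by local unitaries. Consider a measurement in this basis. On a fully separable state, each outcome has probability at most $\Lambda^2_{\max}(\psi_J)$. On $\rho_{J,\gamma}$, the probabilities are $p_{y_1}\cdots p_{y_N}$, where $p_y=\bra{f_y}\tau\ket{f_y}$. From $e^{-x}\ge1-x$ we have $1-p_0\le\gamma(d^2-1)/12$. The Cauchy-Schwarz inequality then gives $\sum_y\sqrt{p_y}\le1+\frac12\sqrt{d^3\gamma}$. A measurement cannot decrease the fidelity, so Eq.~(\ref{eqn:SKB}) yields
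\begin{eqnarray}
1-E_{\sin^2}(\rho_{J,\gamma})&\le&\Lambda_{\max}^2(\psi_J)\Big(\sum\nolimits_y\sqrt{p_y}\Big)^{2N}\nonumber\\
&\le&\Lambda_{\max}^2(\psi_J)\,e^{N\sqrt{d^3\gamma}}.
\label{eqn:noise}
\end{eqnarray}

It remains to choose $J$. First take $n=m^m$ parties, with $m\ge2$, labeled by the strings $x\in\{1,\dots,m\}^m$. A {\it line\/} in direction $j$ is a set of $m$ parties whose labels agree outside coordinate $j$. There are $n$ lines, each party lies on $m$ of them, and two parties share at most one. We couple only parties on a common line. Then $J=\sum_jJ^{(j)}$, where $J^{(j)}$ is block diagonal with one block for each line in direction $j$.

The key estimate is proved in App.~A. {\it For every real $\kappa\ge3$ and every integer $t\ge1$, the couplings can be chosen so that}
\begin{subequations}
\label{eqn:key}
\begin{eqnarray}
&&\Vert J^{(j)}\Vert\le\gamma\equiv6\sqrt{\kappa/m}\quad\mbox{for all }j,\label{eqn:keya}\\
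&&\Lambda^2_{\max}(\psi_J)\le d^{-n}e^{n\epsilon},\label{eqn:keyb}
\end{eqnarray}
\end{subequations}
{\it where}
\begin{equation}
\epsilon\equiv\frac{136\ln^2\!\kappa+d}\kappa+\frac{d\ln(t+1)}t+\frac tm\ln(1+2d\sqrt\kappa).\nonumber
\end{equation}
Only $J^{(j)}$ couples parties with different values of $x_j$. By Eq.~(\ref{eqn:keya}) and the criterion, $\rho_{J,\gamma}$ is separable across every bipartition $\{x_j=a\}:\{x_j\ne a\}$. It is therefore pairwise cut.

For general $N$, let $m$ be the largest integer with $n=m^m\le\sqrt N$, so that $m=\Theta(\log N/\log\log N)$. Form $\lfloor N/n\rfloor$ disjoint groups of $n$ parties, use the above couplings within each group, and leave the remaining parties uncoupled. The state is a tensor product over the groups and the remaining parties, so it is still pairwise cut. Moreover, $\Lambda_{\max}$ is multiplicative over disjoint sets of parties. Equations~(\ref{eqn:noise}) and (\ref{eqn:keyb}) now give
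\begin{equation}
E_{\rm G}\ge(N-\sqrt N)\log_2d-N\big(\epsilon+\sqrt{d^3\gamma}\,\big)\log_2e.\nonumber
\end{equation}
Choose $t=\lceil\sqrt m\,\rceil$ and $\kappa=m^{1/5}(\ln m)^{8/5}$. Then $\epsilon$ and $\sqrt\gamma$ are both $O\big(m^{-1/5}(\ln m)^{2/5}\big)$. In view of Eq.~(\ref{eqn:order}), this proves Eq.~(\ref{eqn:main}).

We remark that the error term can be improved for $E_{\rm R}$ alone. A measurement cannot increase the relative entropy, so the one used above gives $E_{\rm R}\ge-\log_2\Lambda^2_{\max}(\psi_J)-NH(p)$. Here the Shannon entropy $H(p)$ is $O(\gamma\log(1/\gamma))$. Taking $\kappa=m^{1/3}$ yields an error $O(N/\log^cN)$ for every $c<1/3$.

For qubits, Eqs.~(\ref{eqn:main}) and (\ref{eqn:cost}) show that preparing one copy, with any fixed nonzero fidelity, takes $N-o(N)$ Bell pairs or GHZ states. By teleportation, $N-1$ Bell pairs suffice for every $N$-qubit state. These undistillable states are thus asymptotically as expensive as any.

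\smallskip
\noindent
{\it Bound entangled states of D\"ur's type\/}---D\"ur's states are undistillable for a different reason: the partial transpose on each single qubit is positive~\cite{Dur}. This mechanism cannot bind almost maximal entanglement. {\it Every $N$-qubit state with positive partial transpose on each single qubit obeys}
\begin{equation}
\label{eqn:Dur}
1-E_{\sin^2}\ge3^{-N/2},\quad\mbox{i.e.,}\quad E_{\rm G}\le\frac N2\log_23.
\end{equation}
The coefficient is less than $0.793$, and the proof is given in App.~B. In particular, the bound covers all qubit states that have positive partial transpose across every bipartition. To reach Eq.~(\ref{eqn:main}) for $E_{\rm G}$, a qubit state must therefore be entangled across some one-versus-rest bipartition, as Smolin's state is.

\smallskip
\noindent
{\it Concluding remarks\/}---We have found the largest amount of bound entanglement per party, in the limit of many parties. It is $\log_2d$, the same as when distillability is not restricted. For an explicit qubit family we have extended the exact values of Ref.~\cite{WAGM} from one bit to $N/2-o(N)$ bits.

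Several questions remain. The couplings behind Eq.~(\ref{eqn:main}) are obtained by a probabilistic argument, and the approach to the limit is slow. We do not know the true order of the correction. Equation~(\ref{eqn:main}) also concerns a single copy. For the regularized measures our best value is the half bit per qubit of Eq.~(\ref{eqn:exact}), and we do not know whether it can be exceeded. Finally, the optimal coefficient in Eq.~(\ref{eqn:Dur}) is open.

\smallskip
\noindent
{\it Appendix A:\/}
Here we prove Eqs.~(\ref{eqn:key}). For each pair $u<v$ on a common line, let $J_{uv}$ be an independent centered Gaussian of variance $\theta^2\equiv\kappa/m^2$.

We start with the norm. The block $G$ of one line is distributed as the off-diagonal part of $(Y+Y^T)/\sqrt2$, where $Y$ is an $m\times m$ matrix of independent centered Gaussians of variance $\theta^2$. Gordon's bound~\cite{Vershynin} states that $\Ex\Vert Y\Vert\le2\theta\sqrt m$. Averaging over the diagonal of $Y$ cannot increase the expected norm, so $\Ex\Vert G\Vert\le\sqrt2\,\Ex\Vert Y\Vert<3\theta\sqrt m$. By Markov's inequality, $\Vert G\Vert\le6\theta\sqrt m=\gamma$ with probability at least $1/2$. The $n$ blocks are independent, so
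\begin{equation}
\label{eqn:prob}
\Pr\big[\mbox{Eq.~(\ref{eqn:keya}) holds}\big]\ge2^{-n}.
\end{equation}

To bound $\Lambda_{\max}$ we use high moments and the symmetric subspace, a standard method reviewed in Ref.~\cite{Harrow}. Random graph states, without our constraint on the couplings, were studied in Ref.~\cite{GHH}. Let $\Pi$ project onto the symmetric subspace of $t$ copies of one party, so that $\Tr\Pi\le(t+1)^{d-1}$. For a product state $\phi$, the vector $\ket\phi^{\otimes t}$ lies in the range of $\Pi^{\otimes n}$. Hence
\begin{equation}
\label{eqn:Mt}
\Lambda_{\max}^{2t}(\psi_J)\le M(J)\equiv\bra{\psi_J}^{\otimes t}\,\Pi^{\otimes n}\ket{\psi_J}^{\otimes t}.
\end{equation}
As $\Pi$ is an average of permutation matrices, $\mu(z,w)\equiv d^{-t}\bra z\Pi\ket w$ is a probability distribution on pairs $z,w\in\{0,\dots,d-1\}^t$. On its support $w$ is a rearrangement of $z$, so $|w|=|z|$. Give each party $u$ an independent pair $(z_u,w_u)$ drawn from $\mu$. Expanding Eq.~(\ref{eqn:Mt}) in the computational basis gives
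\begin{equation}
M(J)=\Ex_\mu\exp\Big[i\sum_{u<v}J_{uv}(w_u\cdot w_v-z_u\cdot z_v)\Big].\nonumber
\end{equation}
For a line $\ell$, let ${\sf Z}_\ell$ and ${\sf W}_\ell$ be the $m\times t$ matrices with rows $z_u$ and $w_u$, $u\in\ell$. The matrix $B_\ell\equiv{\sf Z}_\ell{\sf Z}_\ell^T-{\sf W}_\ell{\sf W}_\ell^T$ has zero diagonal. Writing $\Vert\cdot\Vert_2$ for the Frobenius norm, we therefore have
\begin{equation}
\Ex_JM(J)=\Ex_\mu\prod\nolimits_\ell\exp\big(-\theta^2\Vert B_\ell\Vert_2^2/4\big).\nonumber
\end{equation}

We now use Finner's inequality~\cite{Finner}. It states that $\Ex\prod_\ell f_\ell\le\prod_\ell(\Ex f_\ell^m)^{1/m}$ for non-negative functions of independent variables, provided each variable enters at most $m$ of the functions. It reduces the problem to a single line, on which the variance of the couplings is $m$ times larger:
\begin{equation}
\label{eqn:Finner}
\Ex_JM(J)\le R^{n/m},\quad R\equiv\Ex_\mu\exp\Big(-\frac\kappa{4m}\Vert B\Vert_2^2\Big).
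\end{equation}
We drop the index $\ell$ from here on.

If $B$ is small, then $\sf W$ is close to a rotation of $\sf Z$. To quantify this, put $A_1={\sf ZZ}^T$ and $A_2={\sf WW}^T$. The matrices ${\sf Z}^T{\sf W}$ and $\sqrt{A_1}\sqrt{A_2}$ have the same nonzero singular values. Minimizing over orthogonal $t\times t$ matrices $Q$, we find
\begin{eqnarray}
\min_Q\Vert{\sf W}-{\sf Z}Q\Vert_2^2&=&\Tr A_1+\Tr A_2-2\Vert{\sf Z}^T{\sf W}\Vert_1\nonumber\\
&\le&\Vert\sqrt{A_1}-\sqrt{A_2}\Vert_2^2\ \le\ \Vert B\Vert_1.\nonumber
\end{eqnarray}
The last step is the Powers-St{\o}rmer inequality~\cite{PS}.

Let $\eta\equiv1/(d\sqrt\kappa)$, and let $\cal Q$ be a maximal set of orthogonal matrices at mutual operator-norm distance greater than $\eta$. Comparing volumes of balls in $\mathbb{R}^{t^2}$ gives $|{\cal Q}|\le(1+2/\eta)^{t^2}$. Some $Q\in\cal Q$ lies within $\eta$ of the minimizer above. Since $\Vert{\sf Z}\Vert_2^2\le d^2mt$, it satisfies
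\begin{equation}
\Vert{\sf W}-{\sf Z}Q\Vert_2^2\le2\Vert B\Vert_1+2mt/\kappa.\nonumber
\end{equation}
The rank of $B$ is at most $2t$, so $\Vert B\Vert_1\le\sqrt{2t}\,\Vert B\Vert_2$. Set $\lambda\equiv4\ln\kappa$. Completing the square, we obtain
\begin{eqnarray}
\frac\kappa{4m}\Vert B\Vert_2^2&\ge&2\lambda\sqrt{2t}\,\Vert B\Vert_2-8\lambda^2mt/\kappa\nonumber\\
&\ge&\lambda\Vert{\sf W}-{\sf Z}Q\Vert_2^2-(8\lambda^2+2\lambda)\,mt/\kappa.\nonumber
\end{eqnarray}
For $\kappa\ge3$ we have $8\lambda^2+2\lambda\le136\ln^2\!\kappa$. We remove the dependence of $Q$ on $\sf Z$ and $\sf W$ by summing over all of $\cal Q$. The $m$ rows then decouple:
\begin{equation}
\label{eqn:R}
R\le e^{136\,mt(\ln^2\!\kappa)/\kappa}\sum_{Q\in\cal Q}\Big(\Ex_\mu\,e^{-\lambda|w-Q^Tz|^2}\Big)^m.
\end{equation}

Let $T$ be the $d^t\times d^t$ matrix with entries $T_{zw}=e^{-\lambda|w-Q^Tz|^2}$. For any real $y$, at most one integer $k$ has $|k-y|<1/2$. Consequently,
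\begin{equation}
\sum_{k=0}^{d-1}e^{-\lambda(k-y)^2}\le1+(d-1)e^{-\lambda/4}\le e^{d/\kappa}.\nonumber
\end{equation}
Each row sum of $T$ is a product of $t$ such sums. So is each column sum, because $|w-Q^Tz|=|Qw-z|$. Schur's test gives $\Vert T\Vert\le e^{td/\kappa}$, and so
\begin{equation}
\Ex_\mu T_{zw}=d^{-t}\Tr(\Pi T)\le d^{-t}(t+1)^{d-1}e^{td/\kappa}.\nonumber
\end{equation}
Inserting this and the bound on $|\cal Q|$ into Eq.~(\ref{eqn:R}), and using $\ln2\le\ln(t+1)$, we arrive at
\begin{equation}
2^{1/t}R^{1/(mt)}\le e^\epsilon/d.\nonumber
\end{equation}

Finally, $M(J)$ is non-negative. By Eqs.~(\ref{eqn:prob}) and (\ref{eqn:Finner}), its average conditioned on Eq.~(\ref{eqn:keya}) is at most $2^nR^{n/m}\le(e^\epsilon/d)^{nt}$. Some $J$ obeying Eq.~(\ref{eqn:keya}) thus has $M(J)\le(e^\epsilon/d)^{nt}$, and Eq.~(\ref{eqn:Mt}) turns this into Eq.~(\ref{eqn:keyb}).

\smallskip
\noindent
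{\it Appendix B:\/}
Here we prove Eq.~(\ref{eqn:Dur}). Let $\rho_A$ be the reduced state on a set $A$ of qubits, and let $u\in A$. Positivity of the partial transpose on $u$ passes from $\rho$ to $\rho_A$. With $Y_u$ the second Pauli matrix on $u$, we have the reduction inequality~\cite{Reduction}
\begin{equation}
\openone_u\otimes\rho_{A\setminus u}-\rho_A=Y_u\,\rho_A^{T_u}\,Y_u\ge0.\nonumber
\end{equation}
Multiplying by $\rho_A$ and taking the trace gives $\Tr\rho_A^2\le\Tr\rho_{A\setminus u}^2$. By induction, $\Tr\rho_A^2\ge\Tr\rho^2$ for all $2^N$ sets $A$, including the empty one.

Now let $\phi$ be a product of independent, uniformly random qubit states. Two copies of one such state average to $(\openone+{\rm SWAP})/6$. Hence $\Ex\bra\phi\rho\ket\phi=2^{-N}$ and
\begin{equation}
\Ex\bra\phi\rho\ket\phi^2=6^{-N}\sum\nolimits_A\Tr\rho_A^2\ge3^{-N}\Tr\rho^2.\nonumber
\end{equation}
The maximum of a non-negative variable is at least the ratio of its second and first moments. Some product state therefore has fidelity at least $(2/3)^N\Tr\rho^2$ with $\rho$. On the other hand, H\"older's inequality gives
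\begin{equation}
F\big(\rho,\openone/2^N\big)=2^{-N}\big(\Tr\sqrt\rho\,\big)^2\ge2^{-N}/\Tr\rho^2.\nonumber
\end{equation}
By Eq.~(\ref{eqn:SKB}), both fidelities are lower bounds on $1-E_{\sin^2}(\rho)$. Their product is at least $3^{-N}$, which proves Eq.~(\ref{eqn:Dur}).

\end{document}
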